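\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,tmargin=40mm,bmargin=35mm,hmargin=30mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{uthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\HOM}{\mathcal{H}om}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
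\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\Kac}{\mathsf{K}_{\mathsf{ac}}}
\newcommand{\inj}[1]{\mathsf{Inj}\,#1}
\newcommand{\fp}[1]{\mathsf{fp}\,#1}
\newcommand{\Mod}[1]{\mathsf{Mod}\mbox{-}#1}
\newcommand{\fmod}[1]{\mathsf{mod}\mbox{-}#1}
\newcommand{\real}{\mathsf{real}}
\newcommand{\sing}{\mathsf{sg}}
\newcommand{\RPsi}{\mathbb{R}\Psi}
\newcommand{\newterm}[1]{\textbf{#1}}

\title[Krause's recollement via brutal truncations]{Krause's recollement and its tilting invariance via brutal truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Grothendieck category admits Krause's recollement as soon as its derived category is compactly generated. We also prove that a compact tilting object of finite projective dimension, with commutative endomorphism ring, identifies this recollement with the one of the ring. This gives short proofs of the two main theorems of Hrbek and Pavon, and removes their coherence and noetherian hypotheses. Both proofs approximate a complex of injectives by its brutal truncations.
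\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Every complex over a Grothendieck category $\Gcal$ can be resolved by a complex of injectives, and the resolutions provide a right adjoint to the canonical functor $Q\colon\K(\inj\Gcal)\to\D(\Gcal)$. When $Q$ also has a left adjoint, one obtains \emph{Krause's recollement}
\[\begin{tikzcd}[column sep=2pc]
\Kac(\inj\Gcal)\arrow{r} &
\K(\inj\Gcal)\arrow[shift left=2]{l}\arrow[shift right=2]{l}\arrow{r} &
\D(\Gcal),\arrow[shift left=2]{l}\arrow[shift right=2]{l}
\end{tikzcd}\]
whose left hand term consists of the acyclic complexes of injectives. Krause \cite{K05} constructed it for locally noetherian categories with compactly generated derived category. Some hypothesis is necessary, as an example of Neeman \cite{Nee14} shows.

The recollement was later obtained for modules over any ring by Becker \cite{Bec14}, and for categories with suitable generators of finite projective dimension by Šťovíček \cite{St} and Gillespie \cite{Gil}. Hrbek and Pavon \cite[Theorem~2.15]{HP} proved that it exists whenever $\Gcal$ is locally coherent and $\D(\Gcal)$ is compactly generated. Their argument starts from Šťovíček's description of the compact objects of $\K(\inj\Gcal)$. Its main step, which uses derivators and objects of type $\mathsf{FP}_\infty$, places the compact objects of $\D(\Gcal)$ in $\D^b(\fp\Gcal)$. In Section~\ref{sec:rec} we show that none of this is needed, and that local coherence can be dropped as well.

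\begin{uthm}[\ref{thm:rec}]
Krause's recollement exists for every Grothendieck category $\Gcal$ such that $\D(\Gcal)$ is compactly generated.
\end{uthm}

The reason is that a complex of injectives $X$ is the homotopy colimit of its brutal truncations $\sigma^{\geq -n}X$, and morphisms into these are the same in $\K(\Gcal)$ and in $\D(\Gcal)$. A compact object of $\D(\Gcal)$ sees the colimit in both categories: in the first because it is bounded, in the second because it is compact.

The other main result of Hrbek and Pavon \cite[Theorem~4.10]{HP} compares the recollement of a commutative noetherian ring with that of the heart of a restrictable $t$-structure. They use the theory of purity to show that the comparison functor preserves coproducts, and equivalences of derivators to match the compact objects on the two sides. In Section~\ref{sec:equiv} we replace both steps by an induction on mapping cones, and obtain the following.

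\begin{uthm}[\ref{thm:eor}, \ref{cor:hearts}]
Let $\Hcal$ be a Grothendieck category, and let $T\in\D(\Hcal)$ be a compact tilting object of finite projective dimension whose endomorphism ring $R$ is commutative. Then $\HOM(T,-)$ induces an equivalence of recollements
\[\begin{tikzcd}[column sep=2pc]
\Kac(\inj\Hcal)\arrow{d}{\cong}\arrow{r} &
\K(\inj\Hcal)\arrow{d}{\cong}\arrow[shift left=2]{l}\arrow[shift right=2]{l}\arrow{r} &
\D(\Hcal)\arrow{d}{\cong}\arrow[shift left=2]{l}\arrow[shift right=2]{l}\\
\Kac(\inj R)\arrow{r} &
\K(\inj R)\arrow[shift left=2]{l}\arrow[shift right=2]{l}\arrow{r} &
\D(R).\arrow[shift left=2]{l}\arrow[shift right=2]{l}
\end{tikzcd}\]
In particular, this applies when $R$ is commutative noetherian and $\Hcal$ is the heart of an intermediate, compactly generated, restrictable $t$-structure in $\D(R)$.
\end{uthm}

Commutativity serves only to make $R$ act on a complex representing $T$. Given such an action, the proof works for any ring. Section~\ref{sec:tilt} constructs the action and recalls why the hearts carry a tilting object. For the latter point we rely, as \cite{HP} does, on the derived equivalence of Pavon and Vitória \cite{PV2}. No result of \cite{HP} enters our proofs.

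We close with the origins of the ideas. Computing morphisms into a complex of injectives from its brutal truncations goes back to \cite[Lemma~2.1]{K05}; see also \cite{IK}. The plan of building the left adjoint from compact objects is Krause's, and the comparison functor is the one of \cite{HP}. Lemma~\ref{lem:glue} is in the spirit of Rickard's construction of complexes by iterated cones \cite{Ric}, and of the Cauchy sequences of Krause \cite{K20} and Neeman \cite{Nee20}. The principle that $\K(\inj\Gcal)$ is governed by bounded objects also underlies Lurie's unseparated derived category \cite[\S C.5]{Lur}.

\section{Preliminaries}

This section fixes the notation and collects the general facts that we use. Throughout, $\Gcal$ is an arbitrary Grothendieck category.

\subsection{Complexes of injectives}\label{ss:inj}

We write $\C(\Gcal)$, $\K(\Gcal)$ and $\D(\Gcal)$ for the category of cochain complexes, the homotopy category and the derived category. In all three, coproducts are computed termwise. The localization $\K(\Gcal)\to\D(\Gcal)$ and its restrictions are denoted by $Q$, which we often omit on objects. The total Hom complex is denoted by $\HOM$. For a ring $R$, we abbreviate $\Mod R$ to $R$ in this notation.

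Let $\K^+(\inj\Gcal)\subseteq\K(\inj\Gcal)$ consist of the objects isomorphic to bounded below complexes of injectives. Recall that
\begin{equation}\label{eq:classical}
\Hom_{\K(\Gcal)}(A,I)\cong\Hom_{\D(\Gcal)}(A,I)\qquad\text{for }A\in\K(\Gcal),\ I\in\K^+(\inj\Gcal),
\end{equation}
and that $Q\colon\K^+(\inj\Gcal)\to\D^+(\Gcal)$ is an equivalence. We need two standard adjoints, both of which exist for every $\Gcal$.
\begin{itemize}
\item The functor $Q\colon\K(\inj\Gcal)\to\D(\Gcal)$ has a fully faithful right adjoint $Q_r$, given by dg-injective resolutions \cite{Ser}.
\item The inclusion $\K(\inj\Gcal)\subseteq\K(\Gcal)$ has a left adjoint $I_\lambda$ \cite[Example~5]{K12}; see also \cite{Nee14}.
\end{itemize}
The unit $A\to I_\lambda A$ is a quasi-isomorphism, because $\Hom_{\K(\Gcal)}(A,E[i])\cong\Hom_\Gcal(H^{-i}A,E)$ for every injective object $E$. The category $\K(\inj\Gcal)$ has coproducts, obtained by applying $I_\lambda$ to the termwise ones, and the triangle functor $I_\lambda$ preserves coproducts.

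An object $Y$ of $\K^+(\inj\Gcal)\simeq\D^+(\Gcal)$ has \newterm{injective dimension at most $m$} if it is isomorphic to a bounded complex of injectives vanishing in degrees above $m$. This holds provided that
\begin{equation}\label{eq:injdim}
\Hom_{\D(\Gcal)}(M,Y[i])=0\qquad\text{for all }M\in\Gcal\text{ and }i>m.
\end{equation}
Indeed, let $Y$ be a bounded below complex of injectives. Taking for $M$ the cocycles $Z^i(Y)$ shows that $Y^{i-1}\to Z^i(Y)$ is a split epimorphism for $i>m$. So the soft truncation $\tau^{\leq m}Y$ has injective terms and is quasi-isomorphic to $Y$.

\subsection{Homotopy colimits and exhaustions}

In a triangulated category with coproducts, morphisms $X_n\to X$ exhibit $X$ as the \newterm{homotopy colimit} of a sequence $X_0\to X_1\to\cdots$ if they fit into a triangle
\[\coprod_n X_n\xrightarrow{\,1-\mathrm{shift}\,}\coprod_n X_n\longrightarrow X\xrightarrow{\,+\,}.\]
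An isomorphism of sequences extends to an isomorphism of their homotopy colimits, compatible with the morphisms $X_n\to X$. If $C$ is compact, then $\varinjlim\Hom(C,X_n)\to\Hom(C,X)$ is bijective \cite[Lemma~2.8]{Nee96}.

\begin{dfn}
An \newterm{exhaustion} of a complex $X$ is a chain of subcomplexes $X_0\subseteq X_1\subseteq\cdots$ for which there is $c\in\Zbb$ such that $X_n^i=X^i$ whenever $i>c-n$.
\end{dfn}

The basic example is given by the brutal truncations $\sigma^{\geq-n}X=(0\to X^{-n}\to X^{-n+1}\to\cdots)$.

\begin{lemma}\label{lem:exh}
Let $(X_n)$ be an exhaustion of $X\in\C(\Gcal)$.
\begin{enumerate}
\item The complex $X$ is the homotopy colimit of $(X_n)$ in $\K(\Gcal)$ and in $\D(\Gcal)$, and $I_\lambda X$ is the homotopy colimit of $(I_\lambda X_n)$ in $\K(\inj\Gcal)$.
\item If $B$ is a bounded below complex, then $\Hom_{\K(\Gcal)}(B,X_n)\to\Hom_{\K(\Gcal)}(B,X)$ is bijective for $n\gg0$.
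\end{enumerate}
\end{lemma}

\begin{proof}
(1) In each degree the chain is eventually constant, so $0\to\coprod X_n\to\coprod X_n\to X\to0$ is degreewise split exact and gives a triangle in $\K(\Gcal)$. Now apply $Q$ and $I_\lambda$, which preserve coproducts.

(2) If $B$ vanishes in degrees below $a$, then chain maps and homotopies from $B$ to $X$ involve only the terms $X^i$ with $i\geq a-1$.
\end{proof}

By (2) and \eqref{eq:classical}, a bounded below acyclic complex has no nonzero morphisms in $\K(\Gcal)$ to a complex of injectives. Hence, for a bounded below complex $B$, the object $I_\lambda B$ is its usual injective resolution, and lies in $\K^+(\inj\Gcal)$.

\subsection{Recollements}\label{ss:rec}

If a triangle functor $j\colon\Tcal\to\Ucal$ has a fully faithful right adjoint and also a left adjoint, then $\mathsf{Ker}\,j\to\Tcal\to\Ucal$ is a \newterm{recollement}: the left adjoint is fully faithful too, and the inclusion of the kernel has both adjoints \cite[\S3]{K05}. An \newterm{equivalence} with a second recollement $j'\colon\Tcal'\to\Ucal'$ is a pair of triangle equivalences $F\colon\Tcal\to\Tcal'$ and $G\colon\Ucal\to\Ucal'$ with $j'F\cong Gj$. In that case $F$ restricts to an equivalence of the kernels, and by uniqueness of adjoints the three equivalences commute with all six functors.

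\section{Krause's recollement for Grothendieck categories}\label{sec:rec}

Our task is to construct a left adjoint of $Q\colon\K(\inj\Gcal)\to\D(\Gcal)$. We do so first on compact objects.

\subsection{Morphisms out of compact objects}

\begin{lemma}\label{lem:bounded}
Every compact object of $\D(\Gcal)$ is isomorphic to a bounded complex.
\end{lemma}

\begin{proof}
Let $C$ be compact. The projections $C^i\to C^i/\mathsf{Im}\,d^{i-1}$ form a chain map $C\to\coprod_i(C^i/\mathsf{Im}\,d^{i-1})[-i]$ which is a monomorphism on cohomology. In $\D(\Gcal)$ it factors through a finite subcoproduct, so $C$ has bounded cohomology.
\end{proof}

\begin{lemma}\label{lem:key}
Let $C$ be a bounded below complex which is compact in $\D(\Gcal)$. For every complex of injectives $X$, the map $\Hom_{\K(\Gcal)}(C,X)\to\Hom_{\D(\Gcal)}(C,X)$ is bijective.
\end{lemma}

\begin{proof}
Consider the commutative square
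\[\begin{tikzcd}
\varinjlim_n\Hom_{\K(\Gcal)}(C,\sigma^{\geq-n}X)\arrow{r}\arrow{d} & \Hom_{\K(\Gcal)}(C,X)\arrow{d}\\
\varinjlim_n\Hom_{\D(\Gcal)}(C,\sigma^{\geq-n}X)\arrow{r} & \Hom_{\D(\Gcal)}(C,X).
\end{tikzcd}\]
The left map is bijective by \eqref{eq:classical}, the top one by Lemma~\ref{lem:exh}(2), and the bottom one by Lemma~\ref{lem:exh}(1) and compactness.
\end{proof}

\subsection{The left adjoint}

\begin{thm}\label{thm:rec}
Let $\Gcal$ be a Grothendieck category such that $\D(\Gcal)$ is compactly generated. Then $Q\colon\K(\inj\Gcal)\to\D(\Gcal)$ has a left adjoint $Q_l$ and a right adjoint $Q_r$, and
\[\Kac(\inj\Gcal)\longrightarrow\K(\inj\Gcal)\xrightarrow{\ Q\ }\D(\Gcal)\]
is a recollement.
\end{thm}

\begin{proof}
Let $\Pcal$ be the class of complexes $P$ such that $\Hom_{\K(\Gcal)}(P,X)\to\Hom_{\D(\Gcal)}(P,X)$ is bijective for all $X\in\K(\inj\Gcal)$. It is a triangulated subcategory of $\K(\Gcal)$ closed under coproducts. It is also closed under $I_\lambda$, since the unit $P\to I_\lambda P$ induces bijections on both Hom groups.

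Let $\Lcal\subseteq\D(\Gcal)$ be the essential image of $\Pcal$. It is closed under shifts and coproducts, and each of its objects is represented by a complex of injectives in $\Pcal$. A morphism in $\D(\Gcal)$ between two such complexes comes from $\K(\Gcal)$, by the definition of $\Pcal$, so $\Lcal$ is closed under cones. By Lemmas~\ref{lem:bounded} and~\ref{lem:key}, $\Lcal$ contains the compact objects. Therefore $\Lcal=\D(\Gcal)$.

Thus any $A\in\D(\Gcal)$ is isomorphic to a complex of injectives $P\in\Pcal$, and then
\[\Hom_{\D(\Gcal)}(A,Q-)\cong\Hom_{\K(\inj\Gcal)}(P,-).\]
So $Q$ has a left adjoint, with $Q_lA=P$. The rest follows from \S\ref{ss:inj} and \S\ref{ss:rec}.
\end{proof}

\begin{rmk}\label{rmk:sing}
Suppose moreover that $\Gcal$ is locally coherent. Then $Q$ restricts to an equivalence $\K(\inj\Gcal)^c\to\D^b(\fp\Gcal)$ \cite[Corollary~6.13]{St}. Since $Q$ preserves coproducts, $Q_l$ preserves compact objects. Hence every compact $C\in\D(\Gcal)$ satisfies $C\cong QQ_lC\in\D^b(\fp\Gcal)$. This inclusion, the main step of the proof in \cite{HP}, is thus a consequence of the theorem. It allows one to form the \newterm{singularity category} $\D^\sing(\Gcal)=\D^b(\fp\Gcal)/\D(\Gcal)^c$.
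\end{rmk}

\section{Tilting objects from restrictable $t$-structures}\label{sec:tilt}

Here we state the hypotheses of the comparison theorem, and check that they cover the situations considered in \cite{HP}.

\subsection{Tilting complexes with a ring action}

Let $\Hcal$ be a Grothendieck category. An object $T\in\D(\Hcal)$ is \newterm{compact tilting} if it is a compact generator and $\Hom_{\D(\Hcal)}(T,T[i])=0$ for $i\neq0$. It has \newterm{finite projective dimension} if $\Hom_{\D(\Hcal)}(T,\Hcal[i])=0$ for $i\gg0$.

\begin{setting}\label{setting}
Let $\Hcal$ be a Grothendieck category, $R$ a ring, and $T$ a bounded complex over $\Hcal$ with a ring homomorphism $R\to\End_{\C(\Hcal)}(T)$. Assume that $T$ is a compact tilting object of finite projective dimension in $\D(\Hcal)$, and that the induced map $R\to\End_{\D(\Hcal)}(T)$ is bijective.
\end{setting}

\begin{lemma}\label{lem:d}
If $T\in\D(\Hcal)$ is compact and of finite projective dimension, then there is $d\geq0$ such that $\Hom_{\D(\Hcal)}(T,\D^{>d})=0=\Hom_{\D(\Hcal)}(T,\D^{<-d})$.
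\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bounded} we can choose $d\geq0$ with $T\in\D^{\leq d}$ and $\Hom_{\D(\Hcal)}(T,\Hcal[i])=0$ for $i>d$. This gives the first equality. If a complex $X$ is concentrated in degrees below $-d$, then each $\sigma^{\geq-n}X$ is a finite extension of objects in $\Hcal[i]$ with $i>d$. By Lemma~\ref{lem:exh}(1), $\Hom_{\D(\Hcal)}(T,X)\cong\varinjlim\Hom_{\D(\Hcal)}(T,\sigma^{\geq-n}X)=0$.
\end{proof}

\subsection{Commutative endomorphism rings}

When $R=\End_{\D(\Hcal)}(T)$ is commutative, the category $\Hcal$ is $R$-linear, and the termwise action of $R$ on $T$ is the tautological one. This is used without separate proof in \cite[\S4]{HP}. We include a justification, which plays no further role in our arguments.

Write $\Z(\Acal)$ for the centre of a Grothendieck category $\Acal$, that is, the ring of endomorphisms of its identity functor. It acts termwise on complexes. If $\Bcal$ is the heart of a bounded $t$-structure on $\D^b(\Acal)$, the inclusion of $\Bcal$ extends to a realization functor $\real\colon\D^b(\Bcal)\to\D^b(\Acal)$. We use two of its properties \cite[\S3.1]{BBD}, \cite[Theorem~3.11]{PV}.
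\begin{enumerate}
\item[(a)] It is an equivalence if all morphisms $X\to Y[n]$ with $X,Y\in\Bcal$ and $n\geq2$ can be annihilated by epimorphisms $X'\to X$ of $\Bcal$, or if all can be annihilated by monomorphisms $Y\to Y'$ of $\Bcal$.
\item[(b)] It is $\Z(\Acal)$-linear, where $\Z(\Acal)$ acts on $\Bcal\subseteq\D^b(\Acal)$ by restriction and on $\D^b(\Bcal)$ termwise.
\end{enumerate}
Property (b) is read off from the construction. One identifies $\C^b(\Bcal)$ with a full subcategory of the filtered derived category of $\Acal$ by taking graded pieces, and then forgets the filtration. Both operations are $\Z(\Acal)$-linear.

\begin{prop}\label{prop:action}
Let $T\in\D(\Hcal)$ be compact tilting of finite projective dimension, with commutative endomorphism ring $R$. Then evaluation at $T$ is an isomorphism $\beta\colon\Z(\Hcal)\to R$. Consequently, every bounded complex representing $T$ fits Setting~\ref{setting}.
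\end{prop}

\begin{proof}
The object $T$ generates a $t$-structure whose heart is identified with $\Mod R$ by $\Hom_{\D(\Hcal)}(T,-)$ \cite[Corollary~4.7]{PV}. By Lemma~\ref{lem:d} it restricts to a bounded $t$-structure on $\D^b(\Hcal)$. By naturality, $z\in\Z(\Hcal)$ acts on its heart as multiplication by $\beta(z)$. Epimorphisms from coproducts of copies of $T$ verify (a), so $\real\colon\D^b(R)\to\D^b(\Hcal)$ is an equivalence. Transporting the action of $R$ along it and restricting to $\Hcal$, we get $\gamma\colon R\to\Z(\Hcal)$. By (b), $\gamma\beta=\mathrm{id}$.

Through this equivalence, $\Hcal$ is in turn the heart of a bounded $t$-structure on $\D^b(R)$. Monomorphisms into injectives of $\Hcal$ verify (a), so there is an equivalence $\D^b(\Hcal)\to\D^b(R)$. By (b), it is $R$-linear for the termwise action through $\gamma$. Hence $\gamma$ is injective, and it follows that $\beta$ and $\gamma$ are mutually inverse.
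\end{proof}

\subsection{Restrictable $t$-structures}\label{ss:hearts}

Let $R$ be commutative noetherian. A $t$-structure in $\D(R)$ is \newterm{intermediate} if its aisle lies between two shifts of the standard aisle, and \newterm{restrictable} if it restricts to $\D^b(\fmod R)$. As in the body of \cite{HP}, the $t$-structures we consider are also compactly generated.

Let $\Hcal$ be the heart of a $t$-structure with these three properties. Then $\Hcal$ is a locally coherent Grothendieck category \cite[Corollary~4.2]{MZ}, and the inclusion $\Hcal\subseteq\D(R)$ extends to a triangle equivalence $\D(\Hcal)\to\D(R)$ \cite[Theorem~6.16]{PV2}. The preimage $T$ of $R$ is compact tilting with endomorphism ring $R$. For $M\in\Hcal$, the group $\Hom_{\D(\Hcal)}(T,M[i])$ is the $i$-th cohomology of $M$ as a complex of $R$-modules. By intermediacy it vanishes for $i\gg0$, uniformly in $M$. So Proposition~\ref{prop:action} applies to $T$.

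\section{Comparing the recollements}\label{sec:equiv}

From now on we work in Setting~\ref{setting}, and fix $d$ as in Lemma~\ref{lem:d}. The action of $R$ on $T$ gives a dg functor $\Psi=\HOM(T,-)\colon\C(\Hcal)\to\C(R)$, and hence triangle functors
\[F=I_\lambda\Psi\colon\K(\inj\Hcal)\to\K(\inj R),\qquad \RPsi=Q\Psi Q_r\colon\D(\Hcal)\to\D(R).\]
The functor $F$ is denoted by $\mathbb{R}^{\mathsf{co}}\Psi$ in \cite{HP}. We show that it is an equivalence on bounded below complexes, and then pass to the limit.

\begin{lemma}\label{lem:derived}
The functor $\RPsi$ is an equivalence, and $QF\cong\RPsi\,Q$.
\end{lemma}

\begin{proof}
The first claim is the usual argument of derived Morita theory \cite{Ric,Kel}. We have $H^i\RPsi X=\Hom_{\D(\Hcal)}(T,X[i])$. So $\RPsi$ preserves coproducts, the class of $\mathrm{id}_T$ gives an isomorphism $R\cong\RPsi T$, and $\RPsi$ is bijective on $\Hom_{\D(\Hcal)}(T,X)$ for every $X$. Since $T$ generates $\D(\Hcal)$, the functor is fully faithful. Its image is then a localizing subcategory containing $R$, so it is all of $\D(R)$.

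For $X\in\K(\inj\Hcal)$, Lemma~\ref{lem:key} gives $H^i\Psi X=\Hom_{\K(\Hcal)}(T,X[i])\cong\Hom_{\D(\Hcal)}(T,X[i])$. Thus $\Psi$ sends the unit $X\to Q_rQX$ to a quasi-isomorphism, and $QFX\cong Q\Psi X\cong\RPsi\,QX$ naturally in $X$.
\end{proof}

\begin{lemma}\label{lem:plus}
The functor $F$ restricts to an equivalence $\K^+(\inj\Hcal)\to\K^+(\inj R)$. This equivalence and its inverse send injective objects to objects of injective dimension at most $d$.
\end{lemma}

\begin{proof}
Let $\Theta$ be a quasi-inverse of $\RPsi$. By Lemma~\ref{lem:d}, $\RPsi(\D^{\geq0})\subseteq\D^{\geq-d}$ and $\RPsi(\D^{<-d})\subseteq\D^{<0}$. Passing to right orthogonals in the second inclusion gives $\Theta(\D^{\geq0})\subseteq\D^{\geq-d}$. So $\RPsi$ restricts to an equivalence $\D^+(\Hcal)\to\D^+(R)$. As $T$ is bounded, $F$ maps $\K^+(\inj\Hcal)$ into $\K^+(\inj R)$, and Lemma~\ref{lem:derived} identifies this restriction with the equivalence just found.

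If $E\in\Hcal$ is injective, $M\in\Mod R$ and $i>d$, then
\[\Hom_{\D(R)}(M,\RPsi E[i])\cong\Hom_{\D(\Hcal)}(\Theta M,E[i])\cong\Hom_\Hcal(H^{-i}\Theta M,E)=0.\]
So \eqref{eq:injdim} holds for $\RPsi E$ with $m=d$. The same computation applies with $\RPsi$ and $\Theta$ interchanged.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $(X_n)$ be an exhaustion of $X\in\K(\inj\Hcal)$ by complexes of injectives. Then the morphisms $FX_n\to FX$ exhibit $FX$ as the homotopy colimit of $(FX_n)$ in $\K(\inj R)$.
\end{lemma}

\begin{proof}
Since $\Psi$ is left exact and $T$ is bounded, $(\Psi X_n)$ is an exhaustion of $\Psi X$. Apply Lemma~\ref{lem:exh}(1).
\end{proof}

The last ingredient says that a sequence whose cones recede to the left is itself an exhaustion.

\begin{lemma}\label{lem:glue}
Let $\Gcal$ be a Grothendieck category and $B_0\to B_1\to\cdots$ a sequence in $\K^+(\inj\Gcal)$. Suppose that the cone of $B_{n-1}\to B_n$ has injective dimension at most $d-n$ for all $n\geq1$. Then there is a complex of injectives $Y$, with an exhaustion $(Y_n)$ by complexes of injectives, such that the sequences $(Y_n)$ and $(B_n)$ are isomorphic in $\K(\inj\Gcal)$.
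\end{lemma}

\begin{proof}
Put $Y_0=B_0$, and suppose that $Y_{n-1}\cong B_{n-1}$ has been constructed. There is a triangle $C_n[-1]\to Y_{n-1}\to B_n\to C_n$, where $C_n$ is a complex of injectives vanishing in degrees above $d-n$. Let $Y_n$ be the mapping cone of a chain map representing its first morphism. Then $Y_{n-1}$ is a subcomplex of $Y_n$, and there is an isomorphism $Y_n\cong B_n$ compatible with the previous one. Since $Y_n^i=Y_{n-1}^i\oplus C_n^i$, the chain $(Y_n)$ is an exhaustion of its union $Y$, and each $Y^i$ is a finite direct sum of injectives.
\end{proof}

\begin{thm}\label{thm:eor}
In Setting~\ref{setting}, the functor $F\colon\K(\inj\Hcal)\to\K(\inj R)$ is a triangle equivalence, and $(F,\RPsi)$ is an equivalence between Krause's recollements of $\Hcal$ and $\Mod R$.
\end{thm}

\begin{proof}
Both recollements exist by Theorem~\ref{thm:rec}. By Lemma~\ref{lem:derived} and \S\ref{ss:rec}, it remains to prove that $F$ is an equivalence. Below, $\Hom$ is taken in the homotopy categories.

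\emph{Step 1: $F$ is bijective on $\Hom(B,X)$ for $B\in\K^+(\inj\Hcal)$ and $X\in\K(\inj\Hcal)$.} Put $X_n=\sigma^{\geq-n}X$. The cone of $FX_{n-1}\to FX_n$ is $F(X^{-n})[n]$, which has injective dimension at most $d-n$ by Lemma~\ref{lem:plus}. By Lemma~\ref{lem:glue}, the sequence $(FX_n)$ is isomorphic to an exhaustion $(Y_n)$ of a complex of injectives $Y$. By Lemmas~\ref{lem:exh}(1) and~\ref{lem:cont}, this extends to an isomorphism of homotopy colimits $FX\cong Y$, which identifies $FX_n\to FX$ with the inclusion $Y_n\to Y$. Now Lemma~\ref{lem:exh}(2) shows that both horizontal maps in
\[\begin{tikzcd}
\Hom(B,X_n)\arrow{r}\arrow{d}[swap]{F} & \Hom(B,X)\arrow{d}{F}\\
\Hom(FB,FX_n)\arrow{r} & \Hom(FB,FX)
\end{tikzcd}\]
are bijective for $n\gg0$. The left map is bijective by Lemma~\ref{lem:plus}, hence so is the right one.

\emph{Step 2: $F$ is fully faithful.} Fix $X\in\K(\inj\Hcal)$ and a chain map $u\colon\Psi X\to FX$ representing the unit of $I_\lambda$. For a complex of injectives $A$, consider the chain map
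\[\theta_A\colon\HOM_\Hcal(A,X)\to\HOM_R(\Psi A,FX),\qquad f\mapsto u\circ\Psi f.\]
By adjunction, $H^i\theta_A$ is the map $\Hom(A[-i],X)\to\Hom(FA[-i],FX)$ induced by $F$. Put $A_n=\sigma^{\geq-n}A$. By Step~1, each $\theta_{A_n}$ is a quasi-isomorphism. The exhaustions $(A_n)$ of $A$ and $(\Psi A_n)$ of $\Psi A$ are degreewise split, so $\theta_A=\varprojlim\theta_{A_n}$ and both towers have surjective transition maps. The Milnor exact sequences show that $\theta_A$ is a quasi-isomorphism.

\emph{Step 3: $F$ is essentially surjective.} Let $Y\in\K(\inj R)$ and put $Y_n=\sigma^{\geq-n}Y$. By Lemma~\ref{lem:plus}, there is a sequence $(B_n)$ in $\K^+(\inj\Hcal)$ with $(FB_n)\cong(Y_n)$. The cone of $B_{n-1}\to B_n$ is sent by $F$ to $Y^{-n}[n]$, so by the same lemma it has injective dimension at most $d-n$. By Lemma~\ref{lem:glue}, $(B_n)$ is isomorphic to an exhaustion $(X_n)$ of a complex of injectives $X$. By Lemmas~\ref{lem:cont} and~\ref{lem:exh}(1), $FX$ and $Y$ are homotopy colimits of the isomorphic sequences $(FX_n)$ and $(Y_n)$. Hence $FX\cong Y$.
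\end{proof}

\begin{cor}\label{cor:hearts}
Krause's recollements of $\Hcal$ and $\Mod R$ are equivalent, via $(F,\RPsi)$, in each of the following cases.
\begin{enumerate}
\item $\Hcal$ is a Grothendieck category, and $\D(\Hcal)$ has a compact tilting object of finite projective dimension with commutative endomorphism ring $R$.
\item $R$ is commutative noetherian, and $\Hcal$ is the heart of an intermediate, compactly generated, restrictable $t$-structure in $\D(R)$.
\end{enumerate}
If $\Hcal$ is locally coherent and $R$ is coherent, as happens in case (2), then $\RPsi$ also induces an equivalence $\D^\sing(\Hcal)\to\D^\sing(\Mod R)$.
\end{cor}

\begin{proof}
Case (2) is an instance of case (1) by \S\ref{ss:hearts}, and case (1) follows from Proposition~\ref{prop:action} and Theorem~\ref{thm:eor}. The equivalences $F$ and $\RPsi$ restrict to the subcategories of compact objects. By Remark~\ref{rmk:sing}, $\RPsi$ therefore restricts to equivalences $\D^b(\fp\Hcal)\to\D^b(\fmod R)$ and $\D(\Hcal)^c\to\D(R)^c$, and so induces one between the quotients.
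\end{proof}

\end{document}
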